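\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cory}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{eg}{Example}

\newcommand\la\lambda
\newcommand\lad{\operatorname{lad}}
\newcommand\gs\geqslant
\newcommand\ls\leqslant
\newcommand\bbn{\mathbb{N}}
\newcommand\bbz{\mathbb{Z}}

\title{A short proof of Lyle's conjecture on\\ regularisation and the Mullineux map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}
2020 Mathematics subject classification: 05E10, 20C30, 20C08
\end{center}

\begin{abstract}
Lyle conjectured, and Fayers proved, a criterion in terms of hooks for the Mullineux map to
exchange the regularisations of a partition and its conjugate. We give a short proof using only
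basic properties of ordinary decomposition numbers. One implication comes from the Serre
relations, and the other from an alternating sum over rim hooks.
\end{abstract}

\section{Introduction}

Fix an integer $e\gs2$, and consider the Iwahori--Hecke algebra of the symmetric group
$\mathfrak S_n$ over $\mathbb C$ at a primitive $e$th root of unity. It has a Specht module $S^\la$
for each partition $\la$ of $n$, and a simple module $D^\mu$ for each $e$-regular partition $\mu$ of
$n$ \cite{dj}. Twisting by the sign automorphism sends $D^\mu$ to a simple module $D^{M\mu}$, and
this defines the \emph{Mullineux map} $M$. By work of Ford and Kleshchev \cite{fk} and Brundan
\cite{br}, $M$ is the involution computed by Mullineux's algorithm \cite{mull}.

James \cite{j} associated to each partition $\la$ an $e$-regular partition $G\la$, its
\emph{regularisation}, which labels a composition factor of $S^\la$. Write $T\la$ for the conjugate
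of $\la$. Bessenrodt, Olsson and Xu \cite{box} asked when $MG\la=GT\la$, and settled the case where
$\la$ is $e$-regular. Lyle \cite{lyle} conjectured the general answer, which is
Theorem~\ref{main} below.

Fayers has given two proofs. In the first \cite{f08}, the `if' part is an induction which uses Xu's
algorithm for $M$ \cite{xu} and rests on the theorem of Bessenrodt, Olsson and Xu. The `only if' part
is deduced from two theorems on $v$-decomposition numbers \cite{llt,f07}. The second proof
\cite{f22} first factorises $M$ into a chain of isomorphisms between different crystals, built from
the generalised regularisation maps of Millan Berdasco \cite{mb}.

The proof given here needs no algorithm for $M$, no crystals and no $v$-decomposition numbers, and
it does not assume the $e$-regular case. We work directly with the columns of the decomposition
matrix, about which we assume only the three standard facts (D1)--(D3) below. For the `if' part we
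remove a set of nodes which suits $\la$ and $T\la$ simultaneously, and follow the effect on a column
using the Serre relations. For the `only if' part we show that a hook violating Lyle's condition
would give a vanishing sum with exactly one non-zero term.

The rest of this section fixes notation and states the theorem. Section~\ref{fock} contains the
background on decomposition numbers, and Sections~\ref{if} and~\ref{onlyif} prove the two
implications.

\subsection{Partitions and regularisation}

We identify a partition $\la$ with its Young diagram $\{(r,c)\in\bbn^2\mid c\ls\la_r\}$, drawn in
the English convention, and call elements of $\bbn^2$ \emph{nodes}. The map $T$ interchanges the two
coordinates. A node is \emph{removable} from (or \emph{addable} to) $\la$ if removing (or adding) it
gives another partition. A partition is \emph{$e$-regular} if no positive part is repeated $e$ times.

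For $(r,c)\in\bbz^2$ put
\[
\phi(r,c)=(r-1)+(e-1)(c-1),\qquad \psi(r,c)=\phi(c,r).
\]
For $m\gs0$, \emph{ladder $m$} is the set of nodes $x$ with $\phi(x)=m$. The \emph{residue} of
$(r,c)$ is $r-c$ modulo $e$; this is the negative of the usual convention, so that the nodes in ladder
$m$ have residue $m$. An \emph{$i$-node} is a node of residue $i$.

Let $\lad_m(\la)$ be the number of nodes of $\la$ in ladder $m$, and let
$\lad(\la)=(\lad_0(\la),\lad_1(\la),\dots)$. The \emph{regularisation} $G\la$ is obtained by sliding
the nodes of $\la$ to the tops of their ladders. It is the unique $e$-regular partition with
$\lad(G\la)=\lad(\la)$. We shall compare partitions by means of the two statistics
\[
\Phi(\la)=\sum_{x\in\la}\phi(x),\qquad\Psi(\la)=\sum_{x\in\la}\psi(x)=\Phi(T\la).
\]
Note that $\Phi(G\la)=\Phi(\la)$.

\subsection{Hooks and Lyle's Conjecture}

Suppose $(r,c)\in\la$. The hook $H_{rc}(\la)$ has \emph{hand} $(r,\la_r)$, \emph{foot}
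$((T\la)_c,c)$, \emph{arm length} $a=\la_r-c$, \emph{leg length} $l=(T\la)_c-r$ and \emph{length}
$a+l+1$. The corresponding \emph{rim hook} is the strip of $a+l+1$ nodes running along the rim of
$\la$ from the foot to the hand.

A hook of length divisible by $e$ is \emph{shallow} if $a\gs(e-1)l$, and \emph{steep} if
$l\gs(e-1)a$. Following \cite{f08}, we call $\la$ an \emph{L-partition} if each of its hooks of length
divisible by $e$ is shallow or steep. This property is invariant under $T$.

\begin{thm}[Fayers \cite{f08}]\label{main}
Suppose $e\gs2$ and $\la$ is a partition. Then $MG\la=GT\la$ if and only if $\la$ is an L-partition.
\end{thm}

\section{The Fock space and decomposition numbers}\label{fock}

The \emph{Fock space} is the $\mathbb Q$-vector space with the partitions as a basis. A partition
\emph{occurs} in a vector if its coefficient is non-zero. For an integer $i$, read modulo $e$, the
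operator $f_i$ adds an addable $i$-node in all possible ways. Then $f_i^{(s)}=f_i^s/s!$ adds a set of
$s$ addable $i$-nodes in all possible ways, and $Tf_i=f_{-i}T$.

For $e$-regular $\mu$, put $d_{\la\mu}=[S^\la:D^\mu]\gs0$ and $P_\mu=\sum_\la d_{\la\mu}\la$. Call a
vector \emph{positive} if it is a linear combination of the $P_\mu$ with non-negative coefficients.
Its \emph{summands} are those $P_\mu$ whose coefficient is non-zero. The following facts are all the
representation theory we need; see \cite{dj,llt} and \cite[Chapter 6]{mathas}.
\begin{description}
\item[(D1)] The $P_\mu$ are linearly independent, and $d_{\mu\mu}=1$.
\item[(D2)] Each $f_iP_\mu$ is positive.
\item[(D3)] $TP_\mu=P_{M\mu}$.
\end{description}
Here (D1) is part of the unitriangularity of the decomposition matrix, and (D2) expresses the fact
that $i$-induction preserves projective modules. (D3) holds because the sign twist of $S^\la$ has the
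same composition factors as $S^{T\la}$.

For $h\gs1$, let $B_h$ be the operator which removes a rim hook of length $h$ in all possible ways,
with sign $(-1)^l$ where $l$ is the leg length. We recall some standard relations.

\begin{lemma}\label{rel}\leavevmode
\begin{enumerate}
\item If $e\gs3$, then $[f_i,f_j]=0$ for $j\not\equiv i\pm1$, and $[f_i,[f_i,f_{i\pm1}]]=0$.
\item If $e\mid h$, then $B_h$ commutes with every $f_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\la$ as the wedge $z^{\la_1-1}\wedge z^{\la_2-2}\wedge\cdots$, as in \cite[Chapter 14]{kac}.
Then $B_h$ is induced, by the Leibniz rule, from the map $z^p\mapsto z^{p-h}$. Similarly $f_i$ is
induced from the map which sends $z^p$ to $z^{p+1}$ if $p+1\equiv-i$, and to $0$ otherwise. The
relations are immediate for these maps. They pass to the wedge space because none of the commutators
has degree zero, so that no central term arises.
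\end{proof}

Given a finitely supported sequence $k=(k_0,k_1,\dots)$ of non-negative integers, define
\[
F(k)=\cdots f_2^{(k_2)}f_1^{(k_1)}f_0^{(k_0)}\varnothing.
\]
This vector is positive, by (D2) and the fact that $P_\varnothing=\varnothing$.

\begin{lemma}\label{label}
The coefficient of $\nu$ in $F(k)$ is the number of functions $\tau:\nu\to\bbz$ such that
\begin{itemize}
\item $\tau$ takes each value $m\gs0$ exactly $k_m$ times, and
\item $\tau-\phi$ takes values in $\{0,e,2e,\dots\}$, and weakly increases along rows and down columns.
\end{itemize}
\end{lemma}

\begin{proof}
Label each node with the index $m$ of the factor $f_m^{(k_m)}$ which adds it. The resulting labellings
are the functions $\tau\gs0$ which satisfy the first condition, are congruent to $\phi$ modulo $e$, and
strictly increase along rows and down columns. Between adjacent nodes $\phi$ increases by $1$ or
$e-1$, which is the least positive number in its class modulo $e$. So $\tau$ strictly increases if and
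only if $\tau-\phi$ weakly increases. Finally, $\phi(1,1)=0$.
\end{proof}

Put $A(\la)=F(\lad(\la))$, so that $A(\la)=A(G\la)$. These are the ladder vectors of Lascoux, Leclerc
and Thibon \cite{llt}. The next result is a form of James's regularisation theorem \cite{j}, with
$\Phi$ in place of the dominance order.

\begin{propn}\label{james}
Suppose $\mu$ is $e$-regular.
\begin{enumerate}
\item If $G\nu=\mu$, then $\nu$ has coefficient $1$ in both $A(\mu)$ and $P_\mu$. Any other partition
$\nu$ occurring in either vector has $\Phi(\nu)<\Phi(\mu)$.
\item $A(\mu)-P_\mu$ is positive, and its summands $P_\rho$ have $\Phi(\rho)<\Phi(\mu)$.
\item $B_hP_\mu=0$ whenever $e\mid h$.
\end{enumerate}
\end{propn}

\begin{proof}
Any $\tau$ counted in Lemma~\ref{label} for $k=\lad(\mu)$ has $\tau\gs\phi$, and its values sum to
$\Phi(\mu)$. So $\Phi(\nu)\ls\Phi(\mu)$, with equality exactly when $\tau=\phi$. This proves (1) for
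$A(\mu)$.

We now use induction on $\Phi(\mu)$. If $P_\rho$ is a summand of $A(\mu)$ with $\rho\neq\mu$, then
$\rho$ occurs in $A(\mu)$, so $\Phi(\rho)<\Phi(\mu)$. By induction, every $\nu$ occurring in $P_\rho$
then has $\Phi(\nu)<\Phi(\mu)$. So the terms of $A(\mu)$ with $\Phi(\nu)=\Phi(\mu)$ all come from
$P_\mu$. Since $d_{\mu\mu}=1$, the coefficient of $P_\mu$ is $1$, and (1) and (2) follow.

By (2) and induction, $P_\mu$ is a linear combination of vectors $F(k)$. These are killed by $B_h$, by
Lemma~\ref{rel}(2) and the fact that $B_h\varnothing=0$.
\end{proof}

For symmetric groups, part (3) is familiar: it is the Murnaghan--Nakayama rule applied to a projective
character, which vanishes on singular classes.

\begin{cory}\label{max}
$MG\la=GT\la$ if and only if $\Psi(\nu)\ls\Psi(\la)$ for every $\nu$ occurring in $P_{G\la}$.
\end{cory}

\begin{proof}
$T\la$ occurs in $TP_{G\la}=P_{MG\la}$. By Proposition~\ref{james}(1), it maximises $\Phi$ among the
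partitions occurring there if and only if $GT\la=MG\la$.
\end{proof}

When $e=2$ we have $\Psi=\Phi$, so $MG\la=GT\la$ for every $\la$; and every partition is an
L-partition. So Theorem~\ref{main} holds for $e=2$, and \emph{from now on we assume that $e\gs3$}. In
particular, no hook is both shallow and steep.

\section{The `if' part of Theorem \ref{main}}\label{if}

Suppose $H$ is a hook with foot $x$, and $y$ is the node immediately to the right of its hand. Then
\[
\phi(y)-\phi(x)=(e-1)(a+1)-l,\qquad\psi(y)-\psi(x)=a+1-(e-1)l.
\]
So $H$ has length divisible by $e$ if and only if $x$ and $y$ have the same residue. In that case both
differences are multiples of $e$, and therefore
\begin{equation}\label{slope}
H\text{ is steep}\iff\phi(y)\ls\phi(x),\qquad H\text{ is shallow}\iff\psi(y)>\psi(x).
\end{equation}

Say that a non-empty set $X$ of removable $i$-nodes of $\la$ is \emph{outer} if for every $x\in X$ we
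have
\begin{itemize}
\item $\phi(y)\ls\phi(x)$ for every addable $i$-node $y$, and
\item $\phi(y)<\phi(x)$ for every removable $i$-node $y\notin X$.
\end{itemize}
Thus $TX$ is outer for $T\la$ if and only if the same inequalities hold with $\psi$ in place of $\phi$.

\begin{lemma}\label{outer}
Suppose $\la$ is a non-empty L-partition. Then $\la$ has an outer set $X$ such that $TX$ is outer for
$T\la$ and $\la\setminus X$ is an L-partition.
\end{lemma}

\begin{proof}
If $x$ is a removable node and $y$ an addable node of the same residue, then
\begin{equation}\label{agree}
\phi(y)\ls\phi(x)\iff\psi(y)\ls\psi(x).
\end{equation}
Indeed, after conjugating if necessary we may assume that $y$ is in a higher row than $x$. Then both
sides say that the hook in the row of $y$ and the column of $x$ is steep, by \eqref{slope} and the fact
that $\la$ is an L-partition.

Let $i$ be the last ladder meeting $\la$. Let $X$ be the set of removable $i$-nodes $x$ such that
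$\phi(y)\ls\phi(x)$ for every addable $i$-node $y$. Any addable node has $\phi(y)\ls i+e-1$, so an
addable $i$-node has $\phi(y)\ls i$. Hence $X$ contains the nodes of $\la$ in ladder $i$, and is
non-empty. If $x\in X$ and $x'$ is a removable $i$-node outside $X$, then
$\phi(x')<\phi(y)\ls\phi(x)$ for some addable $i$-node $y$. So $X$ is outer, and by \eqref{agree} so is
$TX$.

Now let $H=H_{rc}(\la\setminus X)$ have length divisible by $e$. If $X$ meets neither row $r$ nor column
$c$, then $H$ is a hook of $\la$, so is shallow or steep. Otherwise we may assume by symmetry that some
$x\in X$ lies in row $r$, immediately to the right of the hand of $H$. Then the foot $x'$ of $H$ is an
$i$-node. The node below $x'$ is not an $i$-node, so is not in $X$, and hence is not in $\la$. If the
node to the right of $x'$ is in $\la$, then $H$ has the same arm and leg lengths as $H_{r,c+1}(\la)$, so
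is shallow or steep. If not, then $x'$ is a removable $i$-node of $\la$ outside $X$. So
$\psi(x')<\psi(x)$, and $H$ is shallow by \eqref{slope}.
\end{proof}

Next we need a count of a kind used in the study of ladder crystals \cite{berg,f22}.

\begin{lemma}\label{count}
Suppose $m\gs0$, and $\la$ is a partition with no addable node in ladder $m+e$. Let $b$ be the number of
non-removable nodes of $\la$ in ladder $m$. Then
\[
\lad_{m+1}(\la)+\lad_{m+e-1}(\la)=b+\lad_{m+e}(\la).
\]
\end{lemma}

\begin{proof}
Take $x\in\bbz^2$ with $\phi(x)=m$, and consider its neighbours $x+(1,0)$ and $x+(0,1)$. If $x\in\bbn^2$,
then at least one neighbour lies in $\la$ exactly when $x$ is a non-removable node of $\la$. Both lie in
$\la$ exactly when $x+(1,1)\in\la$, since $x+(1,1)$ is not addable. If $x\notin\bbn^2$, then (since
$x\neq(0,0)$) the number of neighbours in $\la$ is $1$ if $x+(1,1)\in\la$, and $0$ otherwise. Now sum
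over $x$.
\end{proof}

The inductive step is the following result, valid for any partition. It is related to Kleshchev's theorem
on normal nodes \cite{kl}, but we prove it directly.

\begin{propn}\label{step}
Suppose $\la$ is a partition, $X$ is an outer set of $s$ nodes of residue $i$, and
$\kappa=\la\setminus X$. Then $P_{G\la}$ is a summand of $f_i^{(s)}P_{G\kappa}$, and it is the only summand
in which $\la$ occurs.
\end{propn}

\begin{proof}
For $Q$ in the span of the $P_\mu$, let $\gamma(Q)$ be the coefficient of $P_{G\la}$. Since $\la$ occurs in
$P_{G\la}$,
\begin{equation}\label{pos}
\gamma(Q)=0\quad\text{if $Q$ is positive and $\la$ does not occur in $Q$.}
\end{equation}

Let $n$ be the first ladder meeting $X$. Then $X$ consists of all the removable $i$-nodes with
$\phi\gs n$, and no addable $i$-node has $\phi>n$. For $m=n,n+e,n+2e,\dots$, let $k^m$ be the sequence
obtained from $\lad(\la)$ by counting the nodes of $X$ with $\phi<m$ as though they lay in ladder $m$. Then
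$F(k^n)=A(\la)$, while $F(k^m)=f_i^{(s)}A(\kappa)$ for large $m$.

\medskip\noindent\textbf{Claim.} $\gamma(F(k^m))=\gamma(F(k^{m+e}))$.

\medskip
Let $b$ be as in Lemma~\ref{count}, let $c=\lad_{m+e}(\la)$, and let $t$ be the number of nodes of $X$ with
$\phi\ls m$. Put $N=b+c+t$. The sequences $k^m$ and $k^{m+e}$ agree except in positions $m$ and $m+e$, where
their entries are $(b+t,c)$ and $(b,c+t)$ respectively. For $0\ls j\ls N$, let $W_j$ be the vector $F(k)$
obtained by using the entries $(j,N-j)$ instead. We must show that $\gamma(W_{b+t})=\gamma(W_b)$. To do this,
we find two factors of the polynomial
\[
g=\sum_{j=0}^N\gamma(W_j)\,\alpha^j\beta^{N-j}
\]
in the indeterminates $\alpha,\beta$.

\emph{First, $\alpha^b\beta^c$ divides $g$.} Suppose $\la$ occurs in $W_j$, and take $\tau$ as in
Lemma~\ref{label}. The sequence defining $W_j$ agrees with $\lad(\la)$ in all positions not congruent to $i$,
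and in all positions before $n$. Since $\tau\gs\phi$ and $\tau\equiv\phi$, this forces $\tau=\phi$ on the nodes
of residue other than $i$, and on the nodes with $\phi<n$. A non-removable $i$-node has a node of another
residue immediately below it or to its right. Since $\tau-\phi$ is weakly increasing, $\tau=\phi$ on these
$i$-nodes too. Hence $\tau=\phi$ outside $X$. So $\tau$ takes the value $m$ on exactly $b$ nodes outside $X$,
and on at most $t$ nodes of $X$. Thus $b\ls j\ls b+t$, and by \eqref{pos} all other terms of $g$ vanish.

\emph{Second, $(\alpha+\beta)^t$ divides $g$.} Let $U$ be the product of the factors in $W_j$ with indices
$m+1,\dots,m+e-1$; it does not depend on $j$. The operator
$\sum_j\alpha^j\beta^{N-j}f_i^{(N-j)}Uf_i^{(j)}$ is the part of degree $N$ in $\alpha,\beta$ of
\[
\exp(\beta f_i)\,U\exp(\alpha f_i)
=\bigl(\exp(\beta f_i)\,U\exp(-\beta f_i)\bigr)\exp\bigl((\alpha+\beta)f_i\bigr).
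\]
By Lemma~\ref{rel}(1), conjugation by $\exp(\beta f_i)$ sends $f_{i\pm1}$ to
$f_{i\pm1}+\beta[f_i,f_{i\pm1}]$ and fixes the other generators. So the conjugate of $U$ is a polynomial in
$\beta$ of degree at most $\lad_{m+1}(\la)+\lad_{m+e-1}(\la)$, which equals $b+c$ by Lemma~\ref{count}. The
part of degree $N=b+c+t$ is therefore divisible by $(\alpha+\beta)^t$, and hence so is $g$.

Comparing degrees, we see that $g$ is a scalar multiple of $\alpha^b\beta^c(\alpha+\beta)^t$. So
$\gamma(W_{b+t})=\gamma(W_b)$, and the claim is proved.

\medskip
The claim and Proposition~\ref{james}(2) give $\gamma(f_i^{(s)}A(\kappa))=\gamma(A(\la))=1$. If $Y\neq X$ is
another set of $s$ removable $i$-nodes of $\la$, then $\Phi(\la\setminus Y)>\Phi(\kappa)$, because $X$ is outer.
So by Proposition~\ref{james}(1), $\la$ has coefficient $1$ in both $f_i^{(s)}A(\kappa)$ and
$f_i^{(s)}P_{G\kappa}$. The difference of these two vectors is positive, by Proposition~\ref{james}(2) and
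(D2), so \eqref{pos} gives $\gamma(f_i^{(s)}P_{G\kappa})=1$. The summand $P_{G\la}$ thus accounts for the whole
coefficient of $\la$.
\end{proof}

\begin{eg}
Take $e=4$ and $\la=(3,1^2)$. Lemma~\ref{outer} gives $X=\{(3,1),(1,3)\}$, lying in ladders $2$ and $6$, and
$\kappa=(2,1)$. Here $A(\la)=f_2f_3f_2f_1f_0\varnothing$ and $A(\kappa)=f_3f_1f_0\varnothing$. The claim for
$m=2$ comes down to the Serre relation $f_2f_3f_2=f_2^{(2)}f_3+f_3f_2^{(2)}$, whose last term contributes
nothing. Removing only the node in the last ladder would leave $(2,1^2)$, which is not an L-partition.
\end{eg}

\begin{proof}[Proof of Theorem \ref{main} (`if' part)]
We use induction on $|\la|$, the empty partition being trivial. Take $X$ as in Lemma~\ref{outer}, and let $i$,
$s$ and $\kappa$ be as in Proposition~\ref{step}. By induction $MG\kappa=GT\kappa$, so (D3) gives
\[
T\bigl(f_i^{(s)}P_{G\kappa}\bigr)=f_{-i}^{(s)}P_{GT\kappa}.
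\]
By Proposition~\ref{step} for $\la$, this vector has the summand $TP_{G\la}=P_{MG\la}$, in which $T\la$ occurs.
By Proposition~\ref{step} for $T\la$, the only summand in which $T\la$ occurs is $P_{GT\la}$. So $MG\la=GT\la$.
\end{proof}

\section{The `only if' part of Theorem \ref{main}}\label{onlyif}

We first see what the equality $MG\la=GT\la$ tells us about the rim of $\la$. The argument moves nodes down
their ladders, as in Berg's deregularisation \cite{berg}.

\begin{lemma}\label{valley}
Suppose $MG\la=GT\la$, and $H_{rc}(\la)$ is a hook with $l<(e-1)a$. Put $d=\la_r$. Then $\phi(x)<\phi(y)$
whenever $x\in\la$ lies in one of columns $c,\dots,d$ and $y\notin\la$ is a node to the right of column $d$.
\end{lemma}

\begin{proof}
For $j\gs1$ put $u_j=\phi((T\la)_j,j)$, so that column $j$ of $\la$ has one node in each ladder $m$ with
$(e-1)(j-1)\ls m\ls u_j$. An integer sequence arises from a partition in this way if and only if
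$u_{j+1}\ls u_j+e-1$ for all $j$, and $u_j=\phi(0,j)$ for large $j$. Moreover, for large $J$,
\begin{equation}\label{sort}
\lad_m(\la)=\#\{j\ls J\mid u_j\gs m\}-\#\{j\ls J\mid(e-1)(j-1)>m\}.
\end{equation}

Suppose that $u_{q-1}<u_q\gs u_{q+1}$ for some $q\gs2$. Take $p<q$ minimal such that $u_p,\dots,u_{q-1}$ are
all less than $u_q$, and move the term $u_q$ to just before $u_p$. The new sequence comes from a partition
$\nu$, because
\[
u_q\ls u_{p-1}\ \ (\text{if }p>1),\qquad u_p<u_q,\qquad u_{q+1}\ls u_q\ls u_{q-1}+e-1.
\]
By \eqref{sort} we have $G\nu=G\la$, so $\nu$ occurs in $P_{G\la}$ and $\Phi(\nu)=\Phi(\la)$. In passing from
$\la$ to $\nu$, the sum of the column numbers of the nodes changes by $\sum_{j=p}^{q-1}(u_j-u_q)<0$. Since
$\psi=(e-1)\phi-e(e-2)(j-1)$ on column $j$, we get $\Psi(\nu)>\Psi(\la)$. This contradicts
Corollary~\ref{max}.

Hence the sequence $(u_j)$ weakly decreases up to some point, and strictly increases thereafter. The hypothesis
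$l<(e-1)a$ gives $c<d$ and $u_c<\phi(r,d)\ls u_d$. Therefore $u_j\ls u_d<u_{j'}$ whenever $c\ls j\ls d<j'$. If
$x$ is in column $j$ and $y$ is in column $j'$, then $\phi(x)\ls u_j<u_{j'}<\phi(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (`only if' part)]
Suppose $MG\la=GT\la$, and that $H_{rc}(\la)$ has length $h$ divisible by $e$ but is neither shallow nor steep.
Let $\kappa$ be obtained from $\la$ by removing the corresponding rim hook, and put $d=\la_r$. Taking the
coefficient of $\kappa$ in the equation $B_hP_{G\la}=0$ gives
\[
\sum_\nu\pm\,d_{\nu,G\la}=0,
\]
where $\nu$ runs over the partitions obtained by adding a rim hook of length $h$ to $\kappa$. The term
$\nu=\la$ is $\pm1$, so some other such $\nu$ occurs in $P_{G\la}$.

A rim hook added to $\kappa$ consists of the first node outside $\kappa$ on each of $h$ consecutive diagonals. So
the diagonals of $\nu\setminus\kappa$ are those of $\la\setminus\kappa$ shifted either to the right or to the
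left.

Suppose they are shifted to the right. Then the nodes of $\nu\setminus\la$ lie on diagonals to the right of the
hand $(r,d)$. Being outside $\la$, they lie to the right of column $d$. The nodes of $\la\setminus\nu$ are equally
numerous, and lie in columns $c,\dots,d$. Since the hook is not steep, Lemma~\ref{valley} gives
$\Phi(\nu)>\Phi(\la)$. This contradicts Proposition~\ref{james}(1).

Suppose instead that they are shifted to the left. Since $M$ is an involution, $T\la$ also satisfies the
hypothesis of Lemma~\ref{valley}, and the conjugate hook is not steep. The same argument applied to $T\la$ and
$T\nu$ gives $\Psi(\nu)>\Psi(\la)$. This contradicts Corollary~\ref{max}.

So no such hook exists, and $\la$ is an L-partition.
\end{proof}

\end{document}
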